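\documentclass[10pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\mincsp}[1]{\textsc{MinCSP}\ensuremath{(#1)}}
\newcommand{\csp}[1]{\textsc{CSP}\ensuremath{(#1)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rl}[1]{\mathsf{#1}}
\newcommand{\eql}{\mathord{\equiv^-}}
\newcommand{\eqr}{\mathord{\equiv^+}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cost}{cost}
\newcommand{\pb}[3]{\begin{center}\fbox{\parbox{0.95\textwidth}{\textsc{#1}\\[3pt]
\begin{tabular}{lp{0.78\textwidth}}\textsc{Instance}:&#2\\ \textsc{Task}:&#3\end{tabular}}}\end{center}}

\title{Parameterized Approximability Classification\\ for Temporal and Interval Constraints}
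\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mincsp{\Gamma} we delete as few constraints as possible from an instance over the language $\Gamma$ to make it satisfiable. Dabrowski et al.\ classified the parameterized complexity of this problem for the basic relations of Allen's interval algebra, and asked which richer languages can be approximated in fpt time. We prove a dichotomy for all finite languages that are first-order definable in $(\Q;<)$, and for all finite first-order expansions of the basic interval relations. Either a deletion set of size $O(k\log^5 k)$ can be found in \emph{polynomial} time, where $k$ is the optimum, or no fpt algorithm achieves any ratio that depends only on $k$, unless $\mathsf{FPT}=\mathsf{W}[1]$. We describe the border syntactically. We also give a constant-factor fpt-approximation for \textsc{Directed Symmetric Multicut} with disjunctive requests. It leads to a constant-factor dichotomy for every fragment of Allen's algebra outside one explicit family, and in particular for every fragment that contains the basic relations.
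\end{abstract}

\section{Introduction}

\noindent\textbf{Background.}
A \emph{temporal} constraint language is a finite set of relations that are first-order definable in $(\Q;<)$. The problems \mincsp{\Gamma} for temporal $\Gamma$ include many central problems of parameterized graph separation. The language $\{<\}$ gives \textsc{Directed Feedback Arc Set}, $\{=,\neq\}$ gives \textsc{Edge Multicut}, and $\{\leq,\neq\}$ gives \textsc{Directed Symmetric Multicut}. Replacing points by intervals leads to Allen's algebra~\cite{Allen}, whose binary relations are the unions of a set $\A$ of 13 basic relations. The complexity of satisfiability is known for temporal languages~\cite{BK}, for subsets of $2^{\A}$~\cite{KJJ}, and for first-order expansions of $\A$~\cite{BJMMS}. The classical complexity of temporal optimization problems is known as well~\cite{BBS}.

Dabrowski, Jonsson, Ordyniak, Osipov, Pilipczuk and Sharma~\cite{DJOOPS} classified \mincsp{\Gamma}, parameterized by the optimum $k$, for all $\Gamma\subseteq\A$. Most cases are $\mathsf{W}[1]$-hard, but all have a factor-$2$ fpt-approximation. They proposed to classify fpt-approximability, in particular within a constant factor, for subsets of $2^{\A}$ and for first-order definable languages. Osipov, Pilipczuk and Wahlstr\"om~\cite{OPW} have since shown that \textsc{Directed Symmetric Multicut} is $\mathsf{W}[1]$-hard, so approximation is the natural goal even for the point algebra. The closest earlier results are the factor-$2$ fpt-approximation for that problem by Eiben, Rambaud and Wahlstr\"om~\cite{ERW}, and the classification by Osipov and Wahlstr\"om~\cite{OW} of the languages definable from equality alone. The Boolean domain was treated by Bonnet, Egri and Marx~\cite{BEM}.

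\smallskip\noindent\textbf{Our contributions.}
We determine which temporal languages are fpt-approximable (Theorem~\ref{thm:temporal}). Apart from two degenerate cases, they are the languages definable by clauses of three kinds:
\begin{enumerate}[(C1)]
\item $u\leq v$;
\item $u_1\neq v_1\lor\dots\lor u_q\neq v_q$;
\item $(a_1=\dots=a_q\ \land\ b_1=\dots=b_{q'})\rightarrow a_1<b_1$.
\end{enumerate}
Wrona~\cite{Wrona} identified this class in his study of local-to-global consistency. For these languages we achieve ratio $O(\log^5k)$ in polynomial time. For the others no ratio $g(k)$ is possible in fpt time, unless $\mathsf{FPT}=\mathsf{W}[1]$. The same dichotomy holds for all first-order definable interval languages that contain the relation ``meets'' (Theorem~\ref{thm:expansion}).

Without clauses (C3) we obtain a constant ratio in fpt time. We use this to settle the constant-factor question for all $\Gamma\subseteq2^{\A}$ outside one explicit family (Theorem~\ref{thm:allen}). Our results do not exhaust the question of~\cite{DJOOPS}. We do not decide whether a constant ratio is possible with clauses (C3), and we do not classify all interval languages that lack ``meets''.

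\smallskip\noindent\textbf{Intractability results.}
Our new lower bounds come from one reduction from \textsc{Hitting Set}, modelled on a reduction in~\cite{OW}. We show that when this reduction is unavailable, the order of neighbouring values in a tuple can be changed without regard to the other values. This forces the normal form (C1)--(C3), with no case analysis over the tractable temporal classes.

\smallskip\noindent\textbf{Approximation results.}
A clause (C3) is an arc that is present only while two vertex sets each stay strongly connected. It is destroyed by separating vertices, and one deletion may destroy many such arcs. In the linear relaxation these arcs can have lengths on arbitrarily many scales, and region growing pays for each scale. We show that $O(\log k)$ scales per strong component suffice, because a suitably chosen obstruction visits each component only once. The constant-factor algorithm shortens the clauses in a bounded number of rounds. It follows the plan used in~\cite{OW} for undirected graphs, combined with the use of \textsc{Skew Multicut} in~\cite{ERW}.

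\smallskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} states the classification and derives the first two theorems from three lemmas. Section~\ref{sec:cycles} gives the graph formulation, Section~\ref{sec:alg} the algorithms, and Section~\ref{sec:hard} the lower bounds. Section~\ref{sec:allen} treats subsets of $2^{\A}$, and Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constraint Satisfaction and Approximation}

All languages are finite. An instance $\I$ of \csp{\Gamma} is a multiset of constraints with relations from $\Gamma$. A variable may occur several times in one constraint. A \emph{deletion set} is a set of constraints whose removal makes $\I$ satisfiable, and $\cost(\I)$ is the least size of one. Constraints with an empty relation must be deleted, so we disregard them. Logarithms are binary.

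\mincsp{\Gamma} is \emph{fpt-approximable} if there are computable $f,g$ and an algorithm that, given $(\I,k)$, runs in time $f(k)\|\I\|^{O(1)}$ and either finds a deletion set of size at most $g(k)$ or correctly reports $\cost(\I)>k$. The approximation is \emph{constant-factor} if $g(k)=O(k)$. We call a problem \emph{inapproximable} if it is not fpt-approximable unless $\mathsf{FPT}=\mathsf{W}[1]$. If \csp{\Gamma} is NP-hard then \mincsp{\Gamma} is inapproximable: repeat every constraint $g(0)+1$ times and take $k=0$. We also use the following result, proved for the special case \textsc{Dominating Set}.

\begin{theorem}[\cite{KLM}]\label{thm:hs}
\textsc{Hitting Set}, parameterized by the solution size, is inapproximable.
\end{theorem}

A \emph{pp-formula} is an existentially quantified conjunction of constraints and equalities. It is an \emph{efpp-formula} if it has no equalities. Replacing each constraint by an efpp-definition changes the cost by at most a constant factor, and deletion sets translate in both directions. Hence adding an efpp-definable relation to $\Gamma$ does not affect any of our statements. A pp-formula can be imposed as a \emph{crisp}, that is undeletable, constraint: remove its equalities by identifying variables, and repeat its constraints more often than there are deletable ones.

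\subsection{Temporal and Interval Relations}

Membership in a temporal relation depends only on the weak order of the entries of a tuple. A \emph{block} of a tuple is a maximal set of coordinates with the same value. A relation is \emph{flat} if it is a conjunction of clauses (C1) and (C2), and \emph{anchored} if it is a conjunction of clauses (C1)--(C3). Anchored relations are called basic Ord-Horn in~\cite{Wrona}. A language has one of these properties if all its relations do. The relations of the point algebra are flat.

An interval is a pair $x=(x^-,x^+)$ of rationals with $x^-<x^+$. The set $\A$ consists of equality $\equiv$, the relations
\[
\begin{array}{lll}
\rl p:\ x^+<y^-, & \rl m:\ x^+=y^-, & \rl o:\ x^-<y^-<x^+<y^+,\\[2pt]
\rl d:\ y^-<x^-,\ x^+<y^+,\quad & \rl s:\ x^-=y^-,\ x^+<y^+,\quad & \rl f:\ y^-<x^-,\ x^+=y^+,
\end{array}
\]
and their converses $\rl{pi},\rl{mi},\rl{oi},\rl{di},\rl{si},\rl{fi}$. We write $\eql$ for $x^-=y^-$ and $\eqr$ for $x^+=y^+$. An $n$-ary relation that is first-order definable from $\A$ is a $2n$-ary temporal relation on endpoints, and we call it flat or anchored if that relation is. The \emph{mirror image} of a relation is obtained by reversing the line.

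\section{Classification Result}\label{sec:class}

\begin{theorem}[Temporal languages]\label{thm:temporal}
Let $\Gamma$ be a temporal language, and consider the following conditions.
\begin{enumerate}[(T1)]
\item Every nonempty relation of $\Gamma$ contains the constant tuples.
\item Every satisfiable instance has an injective satisfying assignment, and on injective assignments every constraint is equivalent to a conjunction of $<$-constraints.
\item $\Gamma$ is anchored.
\end{enumerate}
If one of them holds, then a deletion set of size $O(k\log^5(k+1))$, where $k=\cost(\I)$, can be found in polynomial time. Otherwise \mincsp{\Gamma} is inapproximable. If (T1) or (T2) holds or $\Gamma$ is flat, then \mincsp{\Gamma} has a constant-factor fpt-approximation.
\end{theorem}

\begin{theorem}[Interval languages]\label{thm:expansion}
Let $\Gamma$ be first-order definable from $\A$, with $\rl m\in\Gamma$. If $\Gamma$ is anchored, then a deletion set of size $O(k\log^5(k+1))$ can be found in polynomial time. Otherwise \mincsp{\Gamma} is inapproximable.
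\end{theorem}

Call $r\in2^{\A}$ \emph{lexicographic} if it implies $x^-\leq y^-$, contains $\equiv$, $\rl o$ and $\rl{di}$, and omits $\rl s$ or $\rl{si}$. Call $\Gamma\subseteq2^{\A}$ \emph{exceptional} if $\Gamma$ or its mirror image efpp-defines a lexicographic relation but does not efpp-define $\eql$.

\begin{theorem}[Allen's algebra]\label{thm:allen}
If $\Gamma\subseteq2^{\A}$ is not exceptional, then \mincsp{\Gamma} has a constant-factor fpt-approximation or is inapproximable. If $\rl m\in\Gamma$, then $\Gamma$ is not exceptional, and the approximable case is the one in which $\Gamma$ is flat.
\end{theorem}

Theorem~\ref{thm:allen} is proved in Section~\ref{sec:allen}. The other two rest on the following lemmas, proved in Sections~\ref{sec:alg} and~\ref{sec:hard}.

\begin{lemma}\label{lem:anchored}
For anchored $\Gamma$, a deletion set of size $O(k\log^5(k+1))$ can be found in polynomial time.
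\end{lemma}

\begin{lemma}\label{lem:flat}
For flat $\Gamma$, \mincsp{\Gamma} has a constant-factor fpt-approximation.
\end{lemma}

\begin{lemma}\label{lem:structure}
If a temporal language $\Gamma$ efpp-defines $<$, then it satisfies (T2) or (T3), or \mincsp{\Gamma} is inapproximable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:temporal}]
Case (T1) is trivial. In case (T2), replacing each constraint by its conjunction of $<$-constraints preserves the deletion sets and gives an instance of a fixed flat language. So the positive statements follow from Lemmas~\ref{lem:anchored} and~\ref{lem:flat}.

Suppose that (T1)--(T3) all fail. By Bodirsky and K\'ara~\cite{BK}, a temporal language either pp-defines one of the relations Betw, Cycl and Sep, in which case its CSP is NP-hard, or is preserved by a constant map, or is preserved by all permutations of $\Q$, or pp-defines $<$. The first case gives inapproximability, and the second is (T1).

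In the third case we use the classification in~\cite{OW}. Such a language satisfies (T1), or is definable by equalities and clauses (C2), or has an NP-hard CSP, or its \textsc{MinCSP} admits a cost-preserving reduction from \textsc{Hitting Set}. The first two options are excluded, and the last two give inapproximability.

In the fourth case the equalities in the definition of $<$ can be removed by identifying variables, since the two free variables are never identified. Lemma~\ref{lem:structure} then applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $\Gamma'$ consist of $<$, $=$ and the endpoint relations of $\Gamma$. Splitting each variable into its endpoints reduces \mincsp{\Gamma} to \mincsp{\Gamma'}. Conversely, represent a point by the left endpoint of an interval. Equality becomes $\eql$, which is defined by $\exists z\,(z\,\rl m\,x\land z\,\rl m\,y)$. The formula $z\,\eql\,x\land z\,\rl m\,y$ says that $z=(x^-,y^-)$, so it gives efpp-definitions of $<$ and of each endpoint relation. The two problems are therefore equivalent up to constant factors. Since $\Gamma'$ satisfies neither (T1) nor (T2), the result follows from Theorem~\ref{thm:temporal}.
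\end{proof}

\section{Bad Cycles}\label{sec:cycles}

Let $G$ be a digraph whose arcs are \emph{soft} or \emph{crisp}. A vertex set is \emph{whole} in $G$ if it lies in one strong component. A \emph{list} is a set of vertex pairs. A \emph{conditional arc} is a pair $(A,B)$ of vertex sets with representatives $a\in A$ and $b\in B$. A \emph{bad cycle} is a cyclic sequence $(A_1,B_1),\dots,(A_q,B_q)$ of conditional arcs, with $q\geq1$, in which all sets are whole and each $b_i$ reaches $a_{i+1}$.

\pb{Conditional Symmetric Multicut}
{A digraph $G$, lists of at most $p$ pairs, and conditional arcs whose sets have at most $p$ vertices.}
{Find a minimum set $X$ of soft arcs such that, in $G-X$, every list has a pair that is not whole and there is no bad cycle.}

\begin{lemma}\label{lem:graph}
For anchored $\Gamma$, \mincsp{\Gamma} reduces to this problem, with $p$ constant and a constant-factor loss. For flat $\Gamma$ there are no conditional arcs.
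\end{lemma}

\begin{proof}
Start with one vertex per variable. Give each constraint a private vertex for each argument, joined to the corresponding variable by two opposite soft arcs. On the private vertices, turn clauses (C1) into crisp arcs, clauses (C2) into lists, and clauses (C3) into conditional arcs. Read an arc $(u,v)$ as $u\leq v$.

We claim that $X$ is a solution exactly when the system that remains after deleting $X$ is satisfiable. A satisfying assignment is constant on whole sets, which gives one direction. For the other, contract the strong components of $G-X$, and add an arc $(a,b)$ for each conditional arc whose two sets are whole. The result is acyclic because there is no bad cycle. Assign distinct values in topological order. Then a set is constant exactly when it is whole, so all clauses hold.

Thus a deletion set yields a solution by removing the soft arcs of the deleted constraints. Conversely, the constraints that own an arc of a solution form a deletion set.
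\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

\subsection{Splitting Along Thresholds}

Let the arcs of a digraph on $V$ have nonnegative lengths $\ell$, of total at most $W\geq2$. We write $d_H$ for distance in a subgraph $H$, and $\diam_H(S)=\max_{u,v\in S}d_H(u,v)$. The \emph{mass} $\mu(U)$ is the total length of the arcs with tail in $U$. The next two lemmas are a form of the region growing of Seymour~\cite{Seymour}, Klein et al.~\cite{KPRT} and Even et al.~\cite{ENSS}.

\begin{lemma}\label{lem:split}
Let $K\geq2$ and $N\geq2\log(KW)+6$, and fix $N$ disjoint real intervals, called slabs. Suppose that certain sets $U\subseteq V$ are \emph{open}. Suppose that for each open $U$ we can compute a function $\varphi:U\to\Q\cup\{\infty\}$ and, for every slab $J$, a threshold $\theta\in J$ with a \emph{price} between $1$ and $K\mu(\varphi^{-1}(J))$. Paying this price splits $U$ into a low part $\{\varphi\leq\theta\}$ and a high part $\{\varphi>\theta\}$. Then $V$ can be split recursively into pieces that are not open, at total price at most $KW\log(KW)$.
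\end{lemma}

\begin{proof}
Consider an open piece $U$, with the slabs $J_1,\dots,J_N$ in increasing order. Each has mass at least $1/K$. Let $h=\lfloor N/2\rfloor$. Assume that the mass in or below $J_h$ is at most $\mu(U)/2$; otherwise argue symmetrically from the top. If each of $J_2,\dots,J_h$ were heavier than everything below it, the mass would reach $2^{h-1}/K>W$. So some slab is no heavier than the mass below it, and hence no heavier than the mass above it. Split in this slab.

Both parts have mass at least $1/K$, and the price is at most $K$ times the mass of the lighter part. A vertex lies in the lighter part at most $\log(KW)$ times.
\end{proof}

\begin{lemma}\label{lem:ldd}
Fix $0<\Delta\leq1$. In polynomial time we can delete $O(W\log^2W)$ arcs of positive length from a digraph $G$ so that every remaining strong component $C$ has $\diam_G(C)<\Delta$.
\end{lemma}

\begin{proof}
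Let $N=\Theta(\log W)$ be large enough, and divide $[0,\Delta)$ into $N$ slabs of width $\eta$. Delete the at most $3W/\eta$ arcs of length at least $\eta/3$, and call the result $H$. Declare $U$ open if a strong component of $H[U]$ contains $u,v$ with $d_G(u,v)\geq\Delta$, and then put $\varphi=d_G(u,\cdot)$. The price of $\theta$ is the number of arcs of $H[U]$ from the low to the high part, and we delete these arcs when we split.

The price is at least $1$, because $u$ reaches $v$. If $\theta$ is uniform in the middle third of a slab $J$, then only arcs with tail in $\varphi^{-1}(J)$ are counted, and an arc $e$ is counted with probability at most $3\ell(e)/\eta$. So the best such $\theta$ satisfies Lemma~\ref{lem:split} with $K=3/\eta$. Every remaining strong component lies in one final piece, and that piece is not open.
\end{proof}

\subsection{Algorithm for Anchored Languages}

\begin{proof}[Proof of Lemma~\ref{lem:anchored}]
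By Lemma~\ref{lem:graph} it suffices to approximate \textsc{Conditional Symmetric Multicut}. Let $k$ be the optimum. The case $k=0$ is recognized directly, so assume $k\geq1$.

\smallskip\noindent\textbf{The relaxation.}
We compute lengths $\ell$, zero on crisp arcs and of total at most $p^2k$, such that
\begin{equation}\label{eq:lp}
\sum_{S\in L}\diam_G(S)\geq1
\qquad\text{and}\qquad
\sum_{i=1}^q\bigl(\diam_G(A_i)+\diam_G(B_i)+d_G(b_i,a_{i+1})\bigr)\geq1
\end{equation}
for every list $L$ and every cyclic sequence of conditional arcs. To do so, first replace $\diam_G(S)$ by $\sum_{u,v\in S}d_G(u,v)$. This gives a linear program whose separation problem is solved by shortest paths. The indicator vector of a solution is feasible. Solve the program and multiply by $p^2$.

Let $W$ be the maximum of $2$ and the total length. For a large enough $N=\Theta(\log W)$, put
\[
\eta=\frac1{4N},\qquad \rho=\frac{\eta}{15},\qquad \varepsilon=\frac1{8W}.
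\]
Every arc that we delete will have positive length, and will therefore be soft.

\smallskip\noindent\textbf{Step 1: small components.}
Delete all arcs of length at least $\rho$, and apply Lemma~\ref{lem:ldd} to $G$ with $\Delta=1/(4p)$. This removes $O(W\log^2W)$ arcs. Call the remaining graph $H$. By~\eqref{eq:lp}, every list now has a pair that is not whole.

\smallskip\noindent\textbf{Step 2: breaking the cycles.}
Let $U\subseteq V$. Call a set $S\subseteq U$ \emph{alive in $U$} if $\diam_{H[U]}(S)<\rho$. Such a set lies in a strong component $C$ of $H[U]$. Let $\ell(C)$ be the total length of the arcs inside $C$, and define
\[
\size(S)=\begin{cases}\diam_{H[U]}(S)&\text{if }\diam_{H[U]}(S)\geq\varepsilon\ell(C),\\ 0&\text{otherwise.}\end{cases}
\]
Obtain $H_U^+$ from $H[U]$ by adding an arc $(a,b)$ of length $\size(A)+\size(B)$ for each conditional arc $(A,B)$ whose sets are alive in $U$. Declare $U$ open if $H_U^+$ has a closed walk through a conditional arc.

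\begin{claim}\label{cl:long}
Every such closed walk has length at least $1/2$.
\end{claim}

Take a minimal subwalk that contains a conditional arc and has both ends in one strong component of $H[U]$. By minimality, its conditional arcs have their tails in distinct components, and likewise their heads. So replacing sizes by diameters increases its length by at most $2\varepsilon W=1/4$. By Step~1 it can be closed by a path in $G$ of length less than $1/4$. The claim now follows from~\eqref{eq:lp}.

For open $U$, choose a conditional arc $(a_0,b_0)$ on a closed walk, and let $\varphi$ be the distance from $b_0$ in $H_U^+$. By Claim~\ref{cl:long}, $\varphi(a_0)\geq1/2-2\rho>1/4$. Divide $[0,1/4)$ into $N$ slabs of width $\eta$. An arc \emph{crosses} $\theta$ if it leads from $\{\varphi\leq\theta\}$ to $\{\varphi>\theta\}$.

For a threshold $\theta$, give an arc $e=(u,v)$ of positive length inside a strong component $C$ of $H[U]$ the weight
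\[
w_\theta(e)=\frac{6\,\ell(e)}{|\varphi(u)-\theta|+\varepsilon\ell(C)}
\qquad\text{if }|\varphi(u)-\theta|\leq5\min(\ell(C),\rho).
\]
All other weights are zero. We round each denominator down to a power of two, which at most doubles the weight. The price of $\theta$ is the total weight plus the number of arcs of $H[U]$ that cross $\theta$. Because of the rounding, the price is a step function of $\theta$ with polynomially many steps.

\begin{claim}\label{cl:weight}
If a conditional arc $(A,B)$ of $H_U^+$ crosses $\theta$, then there is $S\in\{A,B\}$ such that every closed walk in $H[U]$ through all of $S$ has weight at least $1$.
\end{claim}

Let $S$ be the set of larger size, and let $r=\size(S)$. Then $r>0$, so $\varepsilon\ell(C)\leq r\leq\min(\ell(C),\rho)$ for the component $C$ containing $S$. The arc $(a,b)$ has length at most $2r$, so $\varphi$ is within $3r$ of $\theta$ on all of $S$.

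Let $Q$ be a closed walk through $S$. Call an arc $e=(u,v)$ of $Q$ \emph{near} if $[\varphi(u),\varphi(u)+\ell(e)]$ meets the band $[\theta-4r,\theta+4r]$. The near arcs have total length at least $r$. Indeed, if $Q$ stays in the band, then all its arcs are near and they include a path of length at least $r$. If $Q$ leaves the band, then it climbs across $[\theta+3r,\theta+4r]$ or across $[\theta-4r,\theta-3r]$.

A near arc satisfies $|\varphi(u)-\theta|\leq4r+\ell(e)\leq5\min(\ell(C),\rho)$. Hence
\[
w_\theta(e)\geq\frac{6\,\ell(e)}{5r+\ell(e)}\geq\frac{\min(\ell(e),r)}{r}.
\]
Summing over the near arcs proves the claim.

A path from $b_0$ to $a_0$ in $H_U^+$ crosses every $\theta\in[0,1/4)$. By Claim~\ref{cl:weight}, every price is therefore at least $1$. Now take $\theta$ uniformly in the middle third of a slab $J$. Since $5\rho=\eta/3$, only arcs with tail in $\varphi^{-1}(J)$ contribute. Integrating over $\theta$, an arc $e$ contributes on average at most
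\[
\frac{3}{\eta}\,\ell(e)\bigl(1+24\ln(1+5/\varepsilon)\bigr).
\]
So Lemma~\ref{lem:split} applies with $K=O(\log^2W)$, and the total price is $O(W\log^3W)$. At each split we delete the crossing arcs of $H[U]$ and record $w_\theta$. Call the remaining graph $H'$. Every closed walk of $H'$ lies in one final piece.

\smallskip\noindent\textbf{Step 3: rounding the weights.}
Let $w$ be $\ell/\rho$ plus the sum of all recorded weights. Its total is $O(W\log^3W)$. Apply Lemma~\ref{lem:ldd} to $H'$ with lengths $w$ and $\Delta=1/p$. This deletes $O(W\log^5W)$ arcs and leaves a graph $H''$.

Suppose that $H''$ has a bad cycle. Each of its sets $S$ lies on a closed walk $Q_S$ in $H'$ of $w$-length less than $1$, and hence of $\ell$-length less than $\rho$. This walk lies in a final piece, so $S$ is alive in every piece that contains it.

Let $U$ be the smallest piece of the recursion that contains all sets and paths of the bad cycle. The bad cycle gives a closed walk in $H_U^+$, so $U$ is open and was split at some $\theta$. By the choice of $U$, and since each set lies in one part, this closed walk meets both parts. So one of its arcs crosses $\theta$. The crossing arcs of $H[U]$ were deleted, so it is a conditional arc $(A,B)$. But $Q_A$ and $Q_B$ both have weight less than $1$, contradicting Claim~\ref{cl:weight}.
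\end{proof}

\subsection{Algorithm for Flat Languages}

We allow soft arcs as entries of lists. A list is then \emph{satisfied} by $X$ if one of its arcs is in $X$ or one of its pairs is not whole in $G-X$. Its \emph{rank} is the number of its arcs plus five times the number of its pairs.

We use two standard tools~\cite[Chapter~8]{Cygan}. The first is \textsc{Skew Multicut}~\cite{Chen}: given vertex sets $T_1,\dots,T_m$, we can find in fpt time at most $k$ soft arcs whose deletion leaves no path from $T_j$ to $T_i$ for $i<j$, if such arcs exist.

The second is important cuts. Fix a vertex set $T$. For a vertex set $Q$ disjoint from $T$, let $\delta(Q)$ be the set of arcs entering $Q$. The \emph{cost} of $Q$ is $|\delta(Q)|$, or $\infty$ if $\delta(Q)$ contains a crisp arc. Call $Q$ a \emph{$v$-set} if $v\in Q$ and every vertex of $Q$ reaches $v$ inside $Q$. A $v$-set is \emph{important} if it has cost at most $k$ and every $v$-set properly containing it has larger cost. There are at most $4^k$ important $v$-sets, and they can be listed in fpt time.

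The next lemma is a variant of shadow covering~\cite{MR,CHM}.

\begin{lemma}\label{lem:shadow}
Given $G$, $T$ and $k$, we can compute in fpt time a family of partial maps $v\mapsto R_v$, where $R_v$ is a set of at most $k$ soft arcs whose deletion makes $v$ unreachable from $T$, with the following property. For every set $X$ of at most $k$ soft arcs, there are a map in the family and a set $X'$ of at most $k$ soft arcs such that $R_v$ is defined and contained in $X'$ for every $v$ that is unreachable from $T$ in $G-X$.
\end{lemma}

\begin{proof}
The vertices unreachable from $T$ in $G-X$ form a set of cost at most $k$. Extend it to an inclusion-maximal set $Q^*$ of cost at most $k$ that is disjoint from $T$, and put $X'=\delta(Q^*)$. For $u\in Q$, let $Q[u]$ be the set of vertices that reach $u$ inside $Q$. Note that $\delta(Q[u])\subseteq\delta(Q)$.

If $Q$ is $Q^*$ or an important $v$-set, then $Q[u]$ is an important $u$-set. Otherwise some $u$-set $P\supsetneq Q[u]$ has no larger cost. Then $Q\cup P$ properly contains $Q$ and is entered only by arcs of $(\delta(Q)\setminus\delta(Q[u]))\cup\delta(P)$. So it costs no more than $Q$, and it is a $v$-set if $Q$ is one. This is a contradiction.

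Call an arc \emph{forbidden} if it is not in $X'$ and it enters an important $u$-set, for some tail $u$ of an arc of $X'$. There are at most $k^24^k$ forbidden arcs. By universal sets~\cite{NSS}, we can list in fpt time black-and-white colourings of the arcs such that, in one of them, $X'$ is white and all forbidden arcs are black. For each colouring let $R_v=\delta(Q)$, where $Q$ is a largest important $v$-set with $\delta(Q)$ white, if there is one.

Consider the good colouring and $v\in Q^*$. The set $Q^*[v]$ is a candidate. Any important $v$-set $Q\not\subseteq Q^*[v]$ contains the tail $u\notin Q^*$ of an arc of $\delta(Q^*[v])\subseteq X'$. We cannot have $\delta(Q[u])\subseteq X'$, since then $Q^*\cup Q[u]$ would contradict the maximality of $Q^*$. So $\delta(Q)$ contains a forbidden arc, which is black. Hence $R_v=\delta(Q^*[v])\subseteq X'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
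By Lemma~\ref{lem:graph}, it suffices to give a factor-$c_h$ fpt-approximation for instances with lists of rank at most $h$ and no conditional arcs. We use induction on $h$. For $h=0$ all lists are empty, and we can take $c_0=0$. Let $h>0$, and let $X$ be an unknown solution with $|X|\leq k$.

\smallskip\noindent\textbf{Finding terminals.}
Solve the linear program that requires, for each list, that the lengths of its arcs and the round-trip distances of its pairs sum to at least $1$. Reject if its value exceeds $k$. Take the arcs of length at least $1/h$, together with those given by Lemma~\ref{lem:ldd} for $\Delta=1/(2h)$. They form a solution $Y$ of size $O(k\log^2(k+1))$. Let $T$ be the set of tails of arcs in $Y$.

Guess $X\cap Y$. Also guess the partition $T_1,\dots,T_m$ of $T$ by the strong components of $G-X$, in topological order. Add a crisp cycle through each $T_i$, which does not change the strong components of $G-X$. Compute a skew multicut $Z$ of size at most $k$ for this order; one exists because $X$ is one. Delete $Z\cup(X\cap Y)$ and discard the lists that are now satisfied. From the other lists remove the entries in $Y\setminus X$. What remains of $X$ is still a solution, and we continue to call it $X$.

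\smallskip\noindent\textbf{Lowering the ranks.}
Consider a remaining list that did not lose an entry. The set $Y$ satisfied it through a pair $\{u,v\}$, so every closed walk through $u$ and $v$ meets $T$. Let $G'$ be the current graph without the arcs between different strong components. The component of $G'$ containing $u$ and $v$ contains exactly one class $T_i$. So, after any further deletion, $\{u,v\}$ fails to be whole exactly when $u$ or $v$ is unreachable from $T$, or cannot reach $T$, in what is left of $G'$.

Apply Lemma~\ref{lem:shadow} to $G'$ and to its reverse, and guess good maps $R$ and $R'$. Replace the list by all lists that arise as follows: remove $\{u,v\}$, and add one arc from each of those sets $R_u,R_v,R'_u,R'_v$ that are defined. The new lists have smaller rank. A set that satisfies all of them either satisfies another entry of the old list or contains one of the four sets. In both cases it satisfies the old list. Conversely, $X$ together with the two sets $X'$ from Lemma~\ref{lem:shadow} satisfies all new lists.

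We now have lists of rank at most $h-1$ and, for correct guesses, a solution of size at most $3k$. We deleted at most $2k$ arcs, so induction gives $c_h=2+3c_{h-1}$. The recursion has constant depth and each level takes fpt time.
\end{proof}

\section{Inapproximable Problems}\label{sec:hard}

\subsection{Switches}

A \emph{switch} for $\Gamma$ consists of an efpp-formula $\tau(\bar x,\bar c)$ and pp-formulas $\Phi_m(\bar x_1,\dots,\bar x_m,\bar c)$ for $m\geq1$, computable in time polynomial in $m$, such that:
\begin{enumerate}[(S1)]
\item $\Phi_m\land\bigwedge_j\tau(\bar x_j,\bar c)$ is unsatisfiable;
\item for some fixed value of $\bar c$ there are two values for $\bar x$, called \emph{off} and \emph{on}, such that the off value satisfies $\tau$, and $\Phi_m$ holds whenever each $\bar x_j$ is off or on and at least one is on.
\end{enumerate}

\begin{lemma}\label{lem:switch}
If $\Gamma$ has a switch, then \mincsp{\Gamma} is inapproximable.
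\end{lemma}

\begin{proof}
Given a \textsc{Hitting Set} instance, introduce $\bar c$ and, for each element $i$, a tuple $\bar x_i$ with the deletable constraints of $\tau(\bar x_i,\bar c)$. For each set $\{i_1,\dots,i_m\}$ impose $\Phi_m(\bar x_{i_1},\dots,\bar x_{i_m},\bar c)$ crisply. By (S2), a hitting set of size $k$ gives a deletion set of size $O(k)$. By (S1), the elements that lose a constraint form a hitting set. Apply Theorem~\ref{thm:hs}.
\end{proof}

\subsection{Temporal Languages Without a Switch}

In this subsection $\Gamma$ is temporal, efpp-defines $<$ and has no switch.

Suppose that some satisfiable instance has no injective solution. Add constraints $x<y$ to it for as long as it stays satisfiable. At the end, two distinct variables are equal in all solutions, and projecting onto them efpp-defines $=$. Hence either $=$ is efpp-definable, or every satisfiable instance has an injective solution.

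\begin{lemma}\label{lem:swap}
Let $R$ be pp-definable and $t\in R$. Assume that $=$ is efpp-definable or that $t$ is injective. Let $U$ be a set of coordinates whose values in $t$ lie in an interval $[c_1,c_2]$, strictly between its ends, which contains no other value of $t$. Let $u,v\in U$. If $R$ does not imply $u\leq v$, then $R$ has a tuple with $u>v$ that agrees with $t$ outside $U$ and has its values on $U$ in $(c_1,c_2)$.
\end{lemma}

\begin{proof}
Suppose not. Write $R(\bar y,\bar x)$, where $\bar y$ is indexed by $U$. Let $\tau(\bar x,c_1,c_2)$ state the weak order of $c_1$, $c_2$ and the values of $t$ outside $U$. By assumption this is an efpp-formula. Let $\Phi_m$ assert that there are tuples $\bar y_1,\dots,\bar y_m$, with entries strictly between $c_1$ and $c_2$, such that
\[
R(\bar y_j,\bar x_j)\quad\text{and}\quad \bar y_j(v)<\bar y_{j+1}(u)\qquad\text{for all $j$ modulo $m$.}
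\]
Under $\tau$ we have $\bar y_j(u)\leq\bar y_j(v)$ for every $j$, so (S1) holds.

For (S2), choose $t'\in R$ with $t'(u)>t'(v)$, scaled so that its values on $U$ lie in $(c_1,c_2)$. The off and on values are the restrictions of $t$ and $t'$ to the coordinates outside $U$. If $\bar x_j$ is on, take $\bar y_j=t'|_U$. Along each cyclic run of off indices, place scaled copies of $t|_U$ in successive disjoint subintervals of $(t'(v),t'(u))$. This satisfies $\Phi_m$. So $\Gamma$ has a switch, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $R$ be nonempty and pp-definable, and suppose it implies no equality between distinct coordinates. Assume that $=$ is efpp-definable or that $R$ has an injective tuple. Then $R$ contains every injective tuple $s$ that satisfies all inequalities $u\leq v$ implied by $R$.
\end{lemma}

\begin{proof}
If $=$ is efpp-definable, take a tuple of $R$ with the most distinct values. It is injective, since otherwise Lemma~\ref{lem:swap} would split one of its blocks. So in either case we can choose an injective $t\in R$ with the fewest inversions relative to $s$. If there is an inversion, then there are coordinates $u,v$, consecutive in $t$, with $t(u)<t(v)$ and $s(u)>s(v)$. The relation $R$ does not imply $u\leq v$. Lemma~\ref{lem:swap} with $U=\{u,v\}$ removes this inversion and creates no other.
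\end{proof}

\begin{lemma}\label{lem:constant}
Assume that $=$ is efpp-definable. Every pp-definable relation $R$ that contains the constant tuples is a conjunction of clauses (C1).
\end{lemma}

\begin{proof}
We use induction on the arity. If $R$ implies an equality between two coordinates, project one of them away. So assume that it implies none.

We first show that if $R\land x=y$ implies $w\leq x$, then $R$ implies $w\leq x$ or $w\leq y$. Suppose not, and let $P(x,y,w)$ be the projection of $R$. By symmetry, $P$ does not imply $y\leq x$. By Lemma~\ref{lem:generic}, $P$ contains all tuples with $x<y<w$. The relation $P(c,c,w)$ is either $w=c$ or $w\leq c$. Let $\tau$ be $x=c$, and let
\[
\Phi_m=\exists y_0\dots y_m\ \Bigl(y_0=c\ \land\ \bigwedge_{j}P(x_j,y_{j-1},y_j)\ \land\ c<y_m\Bigr).
\]
If $P(c,c,w)$ is $w\leq c$, then $\leq$ is pp-definable, and we also require $c\leq y_j$ for all $j$. Under $\tau$ all $y_j$ equal $c$, which gives (S1). For (S2) let the off value be $c$ and the on value $c-1$. Keep $y_j=c$ before the first on index, and let $y_j$ increase strictly from that index onwards. This is a switch, a contradiction. The same statement holds with all inequalities reversed.

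Now let $s$ satisfy all inequalities implied by $R$. We show $s\in R$. By Lemma~\ref{lem:generic} we may assume $s(x)=s(y)$ for distinct coordinates $x,y$. By induction, $R'=R\land x=y$ is a conjunction of inequalities. It suffices to show that $s$ satisfies each inequality $b\leq a$ that is implied by $R'$ but not by $R$.

We claim that $R'$ implies $b\leq x$ and $x\leq a$. This is clear if $a$ or $b$ belongs to $\{x,y\}$. Otherwise suppose that $R'$ does not imply $b\leq x$. Then it does not imply $a\leq x$ either. Being a conjunction of inequalities, it has a tuple with $x=y<a=b$. Apply Lemma~\ref{lem:swap}, with $U=\{a,b\}$, to the projection of $R$ onto $\{x,y,a,b\}$. We get a tuple with $x=y$ and $b>a$, a contradiction. The argument for $x\leq a$ is symmetric.

By the first part of the proof, $s(b)\leq s(x)=s(y)\leq s(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
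By Lemma~\ref{lem:switch} we may assume that $\Gamma$ has no switch. Suppose first that every satisfiable instance has an injective solution. Apply Lemma~\ref{lem:generic} to the relation that a satisfiable constraint defines on its distinct variables. This gives (T2), an unsatisfiable constraint being equivalent to $x<x$.

Otherwise $=$ is efpp-definable. Let $R\in\Gamma$ and $s\notin R$. We find a clause (C1)--(C3) that is implied by $R$ and violated by $s$, which proves (T3). For a union $U$ of blocks of $s$, let $R_U$ consist of the tuples of $R$ that are constant on each of these blocks. Let $R^*$ be $R_U$ for the set of all coordinates. If $R^*$ is empty, then $R$ implies a clause (C2) that $s$ violates. Otherwise regard $R^*$ as a relation on the blocks of $s$. There are two cases.

\smallskip\noindent\emph{$R^*$ forces two blocks to be equal.}
Let $U$ be the union of a maximal family of at least two blocks that are forced to be equal. Identify all blocks that are forced to be equal and apply Lemma~\ref{lem:generic}. This gives $t\in R^*$ that has $U$ as a block. If $R_U$ had a tuple that is not constant on $U$, then Lemma~\ref{lem:swap} applied to $R_U$ and $t$ would give such a tuple in $R^*$. So all tuples of $R_U$ are constant on $U$.

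\smallskip\noindent\emph{$R^*$ forces no equality.}
The inequalities implied by $R^*$ form a partial order on the blocks. By Lemma~\ref{lem:generic}, $s$ violates one of them, and hence violates one of the form $A\leq B$ where $B$ covers $A$. Some linear extension has $A$ and $B$ consecutive, and by Lemma~\ref{lem:generic} it gives a tuple $t\in R^*$. Put $U=A\cup B$. Lemma~\ref{lem:swap}, applied to $R_U$ and $t$, shows that $R_U$ already implies $A\leq B$.

\smallskip
In both cases $s|_U$ is not in the projection of $R$ onto $U$. If this projection contains a constant tuple, then by Lemma~\ref{lem:constant} the tuple $s$ violates a clause (C1) implied by $R$. If it does not, then we are in the second case and $R_U$ implies $A<B$. This is a clause (C3) that $s$ violates.
\end{proof}

\section{Fragments of Allen's Algebra}\label{sec:allen}

Let $\Gamma\subseteq2^{\A}$. We add all efpp-definable binary relations to $\Gamma$. In particular, $\Gamma$ is closed under converse, intersection and composition $\circ$. Say that $\Gamma$ \emph{collapses} if every satisfiable instance has a solution in which all left endpoints coincide, or if the same holds for right endpoints. Then \mincsp{\Gamma} is a problem over the point algebra on the other endpoints, and Lemma~\ref{lem:flat} applies.

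Krokhin, Jeavons and Jonsson~\cite{KJJ} proved that \csp{\Gamma} is NP-hard unless $\Gamma$ is contained in one of the following 18 classes.
\begin{itemize}
\item The Ord-Horn class $\mathcal H$~\cite{NB}. Its relations are defined on endpoints by clauses that consist of disequalities and at most one literal $u\leq v$.
\item The classes $\mathcal S_b$ for $b\in\{\rl p,\rl o,\rl{di}\}$, and their mirror images. A relation is in $\mathcal S_b$ if both it and its converse contain $b$ whenever they contain a pair with $x^-<y^-$.
\item Eleven classes that collapse. Up to mirror images, each of them has a linear preorder on intervals, and its relations contain $\rl s$ if they contain an increasing pair, $\rl{si}$ if they contain a decreasing pair, and $\equiv$ if they contain a tied pair.
\end{itemize}

If $t$ and $t'$ satisfy an Ord-Horn formula, then so does $(1-\lambda)t+\lambda t'$ for all but finitely many $\lambda\in[0,1]$. Indeed, for all but finitely many $\lambda$, an equality holds in the combination only if it holds in both $t$ and $t'$. We call this \emph{mixing}; the geometric view is due to Ligozat~\cite{Ligozat}. By mixing, a satisfiable instance over $\mathcal H$ has a \emph{generic} solution, in which two endpoints coincide only if they coincide in all solutions.

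If $\rl s$ occurs between two variables in a generic solution, then the projection $r$ onto them satisfies $r\circ r^{-1}=\eql$, so $\eql\in\Gamma$. Likewise $\rl f$ occurs only if $\eqr\in\Gamma$, and $\rl m$ only if both are in $\Gamma$.

\begin{lemma}\label{lem:S}
If $\Gamma\subseteq\mathcal S_b$, then \mincsp{\Gamma} has a constant-factor fpt-approximation or is inapproximable.
\end{lemma}

\begin{proof}
For $r\in\Gamma$, let $\Lambda(r)\subseteq\{<,>\}$ be the strict comparisons of left endpoints that $r$ allows. Let $P(r)\subseteq\{<,=,>\}$ be the comparisons of right endpoints that it allows when $x^-=y^-$. Replace $r$ by the set of all pairs that meet these two conditions. This preserves satisfiability, since a solution can be rearranged so that all intervals with $x^-<y^-$ are in relation $b$. The new relations are Ord-Horn, and we again add the efpp-definable ones. Call $r$ \emph{ordered} if $\emptyset\neq P(r)\subseteq\{<,=\}$.

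Suppose that $\eql\notin\Gamma$, or that every nonempty $P(r)$ contains $=$. Then every satisfiable instance has a solution in which intervals with equal left endpoints are equal. So we have a problem over the point algebra.

Suppose next that all ordered relations have $\Lambda\subseteq\{<\}$; the case $\Lambda\subseteq\{>\}$ is symmetric. Use two point variables $l_x,e_x$ for each variable $x$, and translate $r(x,y)$ as follows. Compare $l_x$ and $l_y$ by $\Lambda(r)$, also allowing equality if $P(r)\neq\emptyset$. Add $e_x\leq e_y$ if $r$ is ordered, and $e_y\leq e_x$ if its converse is. Add $l_x\neq l_y\lor e_x\neq e_y$ if $P(r)$ omits $=$. An interval solution gives a solution of this flat instance, with $l_x=x^-$ and with $e_x$ the lexicographic rank of $x$. Conversely, take the intervals $(l_x,e_x+M)$ for large $M$. Lemma~\ref{lem:flat} applies.

In the remaining case $\eql\in\Gamma$, some $n\in\Gamma$ has $<$ but not $=$ in $P(n)$, and there are ordered $r_1,r_2$ with ${<}\in\Lambda(r_1)$ and ${>}\in\Lambda(r_2)$. If ${<}\in P(r_i)$ for some $i$, put $\nu=n\cap r_i\cap\eql=\rl s$. Otherwise put $\nu=n$. Let $\tau$ be $x\,\eql\,c$. Let $\Phi_m$ assert that there are intervals $u_0,\dots,u_m$ with left endpoint $c^-$, and intervals $w_j$ with left endpoint $x_j^-$, such that $r_1(u_{j-1},w_j)$ and $r_2(w_j,u_j)$ for all $j$, and $\nu(u_m,u_0)$.

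Under $\tau$ the values $u_j^+$ are nondecreasing, and they are constant if $P(r_1)=P(r_2)=\{=\}$. This contradicts $\nu$, so (S1) holds. An on value with $x^->c^-$ leaves $u_{j-1}^+$ and $u_j^+$ unrelated, which gives (S2). So $\Gamma$ has a switch.
\end{proof}

Call $r$ \emph{left-conditional} if $\emptyset\neq r\cap\eql\subseteq\rl s\cup{\equiv}$ and $r$ contains a pair with $x^+>y^+$.

\begin{lemma}\label{lem:H-hard}
Suppose that $\Gamma\subseteq\mathcal H$ does not collapse and is contained in no $\mathcal S_b$. If $\Gamma$ contains $\eql$ and a left-conditional relation $r$, then it has a switch.
\end{lemma}

\begin{proof}
Put $O=\rl o\cup\rl s\cup\rl d$. By mixing, a relation of $\mathcal H$ that has a pair with $x^+<y^+$ and a pair with $x^+\geq y^+$ meets $O$.

\smallskip\noindent\emph{Some $\kappa\in\Gamma$ implies $x^+\leq y^+$ and contains $O$ or $\eqr$.}
For each $b$, choose $r_b\in\Gamma$ that omits $b$ and has a pair with $x^-<y^-$. In such a pair $x^-$ can be moved arbitrarily far to the left. Similarly, a strictly largest right endpoint can be moved arbitrarily far to the right. Mixing such pairs shows that $r_{\rl{di}}$ implies $x^+\leq y^+$, and that $r_{\rl o}$ implies $x^+\geq y^+$ or implies $x^+\leq y^-$. Also, $r_{\rl p}$ implies $y^-\leq x^+$.

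Let $r'$ be $r_{\rl o}^{-1}$ in the first case and $r_{\rl o}\circ r_{\rl p}^{-1}$ in the second. It implies $x^+\leq y^+$ and has a pair with $x^->y^-$. Take $\kappa=r_{\rl{di}}\circ r'$. It has a pair in which both left endpoints can be moved freely to the left, so it contains $O$ or $\eqr$.

\smallskip\noindent\emph{Some nonempty $q\in\Gamma$ implies $x^+\neq y^+$.}
Suppose that every nonempty relation of $\Gamma$ meets $\eqr$. If $\eqr\in\Gamma$, then we can add $\eqr$-constraints to a satisfiable instance one by one, so $\Gamma$ collapses. Hence $\eqr\notin\Gamma$, and no relation of $\Gamma$ inside $\eqr$ contains $\rl f$ or $\rl{fi}$. It follows that $\kappa\supseteq O$ and that $\kappa$ omits one of $\rl f,\rl{fi}$. Call the other one $e$. Write $x\prec y$ if $x^+<y^+$ or $x\,e\,y$. This is a linear order, and $\kappa$ implies $x\preceq y$.

Since $\Gamma$ does not collapse, some nonempty $n\in\Gamma$ omits $\equiv$. It meets $\eqr$ but is not contained in it, so after taking the converse if necessary it meets $O$. Then $\kappa'=\kappa\circ(n\cap\kappa)\circ\kappa$ contains $O$ and implies $x\prec y$. Any relation of $\Gamma$ that has a pair with $x^+<y^+$ meets $O$, and hence meets $\kappa'$. The intersection meets $\eqr$, so the relation contains $e$. We can therefore replace any solution by intervals with a common right endpoint, arranged according to $\prec$. So $\Gamma$ collapses, a contradiction.

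\smallskip\noindent\emph{The switch.}
If $\kappa\supseteq\eqr$, then $\eqr=\kappa\cap\kappa^{-1}\in\Gamma$. If moreover $\rl s\subseteq r$, replace $\kappa$ by $\eqr\circ(r\cap\eql)\circ\eqr$, which contains $O$. Take $q$ to have a pair with $x^+<y^+$. Two cases remain.
\begin{enumerate}[(i)]
\item $\kappa\supseteq O$. One of $q$ and $q\cap\kappa$ is a nonempty relation $q'$ that implies $x^+<y^+$. Put $\nu=\eql\cap(\kappa\circ q'\circ\kappa)=\rl s$.
\item $\eqr\in\Gamma$ and $r\cap\eql$ is $\equiv$. Replace $\kappa$ by $\eqr$, and put $\nu=\eqr\circ q\circ\eqr$. This relation contains $\rl s$ and implies $x^+\neq y^+$.
\end{enumerate}
Let $\tau$ be $x\,\eql\,c$. Let $\Phi_m$ assert that there are intervals $u_0,\dots,u_m$ and $v_1,\dots,v_m$ with left endpoint $c^-$, and intervals $w_j$ with left endpoint $x_j^-$, such that
\[
\kappa(u_{j-1},v_j),\quad r(v_j,w_j),\quad \kappa(w_j,u_j)\quad\text{for all }j,\qquad\text{and}\qquad\nu(u_m,u_0).
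\]
Under $\tau$ the values $u_j^+$ are nondecreasing in case (i) and constant in case (ii). This gives (S1).

By mixing, $r$ contains $\rl{di}$ or $\rl{oi}$. Choose the on value with $x^->c^-$ or $x^-<c^-$ accordingly, and place all right endpoints to the right of all left endpoints. An off index allows any increase of $u_j^+$ in case (i), and allows no change in case (ii). An on index allows any decrease. So we can achieve $u_m\,\rl s\,u_0$, which gives (S2).
\end{proof}

\begin{lemma}\label{lem:H-easy}
Let $\Gamma\subseteq\mathcal H$ be non-exceptional. Suppose that neither $\Gamma$ nor its mirror image contains both $\eql$ and a left-conditional relation. Then \mincsp{\Gamma} has a constant-factor fpt-approximation. If also $\rl m\in\Gamma$, then $\Gamma$ is flat.
\end{lemma}

\begin{proof}
Obtain $r'$ from $r\in\Gamma$ as follows. If $\eql\notin\Gamma$, remove $\rl s$, $\rl m$ and their converses. If $\eqr\notin\Gamma$, remove $\rl f$, $\rl m$ and their converses. Generic solutions satisfy $r'$, and by mixing, $r$ and $r'$ imply the same inequalities $u\leq v$. Let $r^\flat$ be the smallest flat relation containing $r'$, and let $\I^\flat$ arise from $\I$ by replacing each $r$ with $r^\flat$. If $\I$ is satisfiable, then so is $\I^\flat$. We prove the converse for all instances, and then Lemma~\ref{lem:flat} applies.

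Consider a pair in $r^\flat\setminus r$. Two of its endpoints coincide, since otherwise it violates a flat clause implied by $r$. It is not in $\rl m$, $\rl{mi}$ or $\equiv$, since each of these can be excluded by a clause (C2). Up to converse and mirror image, it is in $\rl{si}$. Then $r$ implies neither $x^-\neq y^-$ nor $x^+\leq y^+$, so $r$ is left-conditional, and hence $\eql\notin\Gamma$. In particular, if $\rl m\in\Gamma$ then $r=r'=r^\flat$.

Take a solution of $\I^\flat$ in which endpoints coincide only if they lie on a common closed walk of clauses (C1), as in Lemma~\ref{lem:graph}. By symmetry it suffices to show that, if $\eql\notin\Gamma$, then intervals with equal left endpoints are equal in this solution.

As $\rl m$ was removed, every inequality between a left and a right endpoint is strict. So a closed walk through a left endpoint uses only left endpoints. Each of its steps comes from a relation of $\Gamma$ that implies $x^-\leq y^-$ and contains $\equiv$. Suppose that one such relation $r_1$ allows $x^+<y^+$ and another, $r_2$, possibly the same, allows $x^+>y^+$. Mixing generic pairs with $\equiv$ gives $\rl o\subseteq r_1$ and $\rl{di}\subseteq r_2$. So $r_1\circ r_2$ implies $x^-\leq y^-$ and contains $\equiv$, $\rl o$ and $\rl{di}$. It omits $\rl s$ or $\rl{si}$, since otherwise its intersection with its converse is $\eql$. It is therefore lexicographic, and $\Gamma$ is exceptional, a contradiction.

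Hence all these relations imply $x^+\leq y^+$, or all imply $x^+\geq y^+$. In either case the right endpoints along the closed walk are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allen}]
We may assume that $\Gamma$ lies in one of the 18 classes and does not collapse. If $\Gamma$ or its mirror image lies in some $\mathcal S_b$, use Lemma~\ref{lem:S}. Otherwise $\Gamma\subseteq\mathcal H$. Then Lemma~\ref{lem:H-hard} applies to $\Gamma$ or its mirror image, or else Lemma~\ref{lem:H-easy} applies.

If $\rl m\in\Gamma$, then $\eql,\eqr\in\Gamma$, so $\Gamma$ is not exceptional. It does not collapse, and neither it nor its mirror image lies in any $\mathcal S_b$. So the only approximable case is that of Lemma~\ref{lem:H-easy}, where $\Gamma$ is flat. Conversely, Lemma~\ref{lem:flat} applies to every flat language.
\end{proof}

\section{Discussion}\label{sec:disc}

For temporal languages, and for first-order expansions of the basic interval relations, fpt time does not enlarge the class of problems that can be approximated within a function of the optimum. Whenever such an approximation exists in fpt time, a polylogarithmic one exists in polynomial time, assuming $\mathsf{FPT}\neq\mathsf{W}[1]$. What fpt time can improve is the ratio. A constant ratio in polynomial time is ruled out already for $\{<\}$ under the Unique Games Conjecture~\cite{GHMRC}, whereas Lemma~\ref{lem:flat} gives one in fpt time for every flat language.

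Three questions remain. The first is whether \textsc{Conditional Symmetric Multicut} has a constant-factor fpt-approximation for fixed $p$. If so, Theorems~\ref{thm:temporal} and~\ref{thm:expansion} become constant-factor dichotomies with the same border. The second concerns the exceptional fragments of Allen's algebra. A test case consists of the lexicographic order on intervals together with $x^+\leq y^+$ and $x^+\neq y^+$. Here a cycle among left endpoints forces equalities among right endpoints. These conditional constraints are not strict, so Claim~\ref{cl:long} does not carry over. The third is to remove the assumption $\rl m\in\Gamma$ from Theorem~\ref{thm:expansion}. Switches are defined over any domain, so they may allow this without first classifying satisfiability for all first-order definable interval languages.

\end{document}
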